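\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gap}{gap}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Multi-curve Green's functions for multiple SLE}
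\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an $N$-SLE$_\kappa$ with $\kappa\in(0,8)$ and any link pattern. We show that a prescribed set of its curves comes within distance $r$ of an analytic boundary point with probability $Gr^A(1+O(r))$. We find $A$, and we find $G$ up to a multiplicative constant. We then obtain the asymptotics, with a power rate, when prescribed sets of curves approach several boundary or interior points. As an application, the intersection of the two curves of a $2$-SLE$_\kappa$, $\kappa\in(4,8)$, has a Minkowski content. The proofs use a differential inequality for the generator of Dyson Brownian motion and a resampling argument.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Main results}
This paper continues the study of multi-curve Green's functions begun by Zhan \cite{Z1,Z2}. The main theorem of \cite{Z2} concerns a $2$-SLE$_\kappa$ and an analytic boundary point $z$. It says that both curves come within distance $r$ of $z$ with probability asymptotic to $Gr^A$, where $G$ is explicit up to a constant. The relative error obtained there is $O(r^{5/6})$, or $O(r^{4/5})$ when $z$ is an endpoint. We allow any number of curves, any choice of the approaching curves, and any number of points.

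Fix $\kappa\in(0,8)$ and a simply connected domain $D$ with $2N$ marked boundary points, paired by a planar link pattern. An $N$-SLE$_\kappa$ is a family of random curves $\eta_1,\dots,\eta_N$ joining these pairs, each of which, given the others, is a chordal SLE$_\kappa$ in the domain left to it. Call $z\in\ol D$ \emph{regular} if $z\in D$, or if near $z$ the domain is one side of an analytic arc. For $k\ge1$ put
\begin{equation}\label{exp}
A_z(k)=\begin{cases}
k(4k+4-\kappa)/\kappa,&\text{Case (A): $z\in\pa D$ is not marked},\\
k(4k+8-\kappa)/\kappa,&\text{Case (B): $z\in\pa D$ is marked},\\
(16k^2-(4-\kappa)^2)/(8\kappa),&\text{Case (C): $z\in D$}.
\end{cases}
\end{equation}

A curve is \emph{free} at $z$ if $z$ is not one of its endpoints. For $z\in\pa D$, a set $S$ of free curves is \emph{closed} if it contains every free curve whose link separates a member of $S$ from $z$. Such a curve is forced to approach $z$ together with $S$, so nothing is lost by considering only closed sets.

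\begin{Theorem}\label{main1}
Let $z\in\pa D$ be regular, and let $S$ be a closed set of $k\ge1$ free curves. There is $G_S\in(0,\infty)$ such that
\[
\PP[\dist(z,\eta)<r\text{ for all }\eta\in S]=G_S\,r^{A_z(k)}(1+O(r)),\qquad r\to0^+.
\]
Moreover, $G_S$ is given as follows.
\begin{enumerate}
\item[(i)] Suppose $S$ consists of all free curves. Let $f:D\to\HH$ be conformal and onto with $f(z)=\infty$. Let $x_1<\dots<x_n$ be the images of the marked points other than $z$, and let $Z$ be the pure partition function of their link pattern. Then
\begin{equation}\label{formula}
G_S=C_*\,|(1/f)'(z)|^{A_z(k)}\,\frac{\prod_{i<j}(x_j-x_i)^{2/\kappa}}{Z(x_1,\dots,x_n)},
\end{equation}
where $C_*>0$ depends only on $\kappa$ and that link pattern.
\item[(ii)] In general, remove the free curves not in $S$, and let $D'$ be the remaining component adjacent to $z$. Then $G_S=\EE[G']$. Here $G'$ is (\ref{formula}) for $D'$ and the remaining links if these all belong to $D'$, and $G'=0$ otherwise.
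\end{enumerate}
\end{Theorem}

For $N=2$, part (i) gives the three formulas of \cite[Theorem 1.1]{Z2}, with a smaller error. The error $O(r)$ cannot be improved in general (Remark \ref{sharp}). Part (ii) with $N=2$ and $k=1$ supplies the Green's function whose existence is assumed in \cite[Section 4.3]{Z4}.

For general $N$, the closest earlier work is that of Huang, Wu and Yang \cite{HWY}. They grow all curves simultaneously and compare the driving functions with Dyson Brownian motion. For $\kappa\le4$ they find the ratio in (\ref{formula}) in the probability that the growth lasts for a long capacity time. Radial counterparts are studied in \cite{HL,FWY}. The boundary exponents in (\ref{exp}) are the arm exponents of \cite{WZ}.

Now let $z_1,\dots,z_m\in\ol D$ be distinct regular points, and let $S_i$ be a nonempty set of curves free at $z_i$. Planarity may force a curve to approach a point more than once. To account for this, take small disjoint closed discs $B_i$ centered at $z_i$. Call $\ul k=(k_1,\dots,k_m)$ \emph{admissible} if the link pattern can be drawn with disjoint smooth simple crosscuts, transversal to the circles $\pa B_i$, so that for every $i$:
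\begin{itemize}
\item the crosscut of each member of $S_i$ meets $B_i$;
\item the crosscuts meet $B_i$ in $k_i$ arcs, not counting an arc that ends at $z_i$.
\end{itemize}
Let $\cK$ be the set of admissible vectors that are minimal in the coordinatewise order. It is nonempty, and finite by Dickson's lemma.

\begin{Theorem}\label{main2}
There are $\delta>0$ and $G_{\ul k}\in(0,\infty)$, $\ul k\in\cK$, such that, as $r_1,\dots,r_m\to0^+$ at arbitrary relative speeds,
\[
\PP[\dist(z_i,\eta)<r_i\text{ for all $i$ and }\eta\in S_i]
=\Big(1+O\big(\max_i r_i^\delta\big)\Big)\sum_{\ul k\in\cK}G_{\ul k}\prod_{i=1}^m r_i^{A_{z_i}(k_i)}.
\]
\end{Theorem}

If $(|S_1|,\dots,|S_m|)$ is admissible, the sum has one term. This is so for $N=1$, where the limit was known for interior points \cite{LR,RZ} and for boundary points \cite{FZ}. It is also so for $N=2$ and interior points. In particular, we obtain the two-curve two-point Green's function asked for in \cite{Z2}. Several terms can occur: if both curves of a $2$-SLE approach two points of one boundary arc between the curves, then $\cK=\{(2,3),(3,2)\}$. For $m\ge2$ we do not find a formula for $G_{\ul k}$ or the best $\delta$.

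The purpose of the two-point function in \cite{Z2} is the following statement, which our estimates also give.

\begin{Corollary}\label{main3}
Let $(\eta_1,\eta_2)$ be a $2$-SLE$_\kappa$ in $\HH$ with finite marked points and $\kappa\in(4,8)$. Let $A=\frac{(12-\kappa)(4+\kappa)}{8\kappa}$. As $r\to0^+$,
\[
r^{-A}\operatorname{Area}\{z:\dist(z,\eta_1\cap\eta_2)\le r\}
\]
converges almost surely to a finite limit, which is positive with positive probability.
\end{Corollary}

\subsection{Strategy}
Put the boundary point at $\infty$, and let $p(x,L)$ be the probability that all free curves reach $\{|w|\ge L\}$. As in \cite{Z2,HWY}, we divide $p$ by the expected Green's function. Unlike those papers, we grow only one curve, and only for an infinitesimal time, so it does not matter whether the curves touch. The Loewner map sends the target between two nearby targets of the same shape, and monotonicity in $L$ turns this into a differential inequality. Averaging over the starting points gives $|\cL\phi|\le-\lambda\pa_L\phi$ for the quotient $\phi$, where $\cL$ generates Dyson Brownian motion. Testing against the heat kernel of $\cL$ proves Theorem \ref{main1}(i). Smaller sets $S$ follow by downward induction.

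For several points, we condition on everything except the arcs that come close to one point. These arcs form a multiple SLE up to a small correction, even when several of them belong to the same curve. The one-point result for arbitrary $N$ then gives a product upper bound, and it describes the effect of changing one radius by a bounded factor. Summing over dyadic scales gives convergence. Comparisons of nearby scales are used in this way in \cite{LR,DGLZ}.

\subsection{Outline}
Section \ref{s2} collects facts about multiple SLE and two heat kernels. Section \ref{s3} derives the differential inequality, and Section \ref{s4} deduces uniform one-point estimates from it. Section \ref{s5} studies the arcs near a point. The main results are proved in Section \ref{s6}.

\section{Preliminary}\label{s2}
Let $h=\frac{6-\kappa}{2\kappa}$ and $\mathbf c=(3\kappa-8)h$. We write $B(z,r)$ and $\ol B(z,r)$ for open and closed discs. The positive constants $C,c,\delta$ may change from line to line. Unless otherwise stated, they depend only on $\kappa$ and the number of curves. Curves are compared in the uniform distance modulo parametrization, using the spherical metric if needed.

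\subsection{Multiple SLE}
The next proposition collects results of \cite{PW,Wu,BPW,Z3,AHSY,FLPW}.

\begin{Proposition}\label{facts}
For every link pattern, the $N$-SLE$_\kappa$ exists, is unique in law, and is conformally invariant. For marked points $x_1<\dots<x_{2N}$ on $\pa\HH$, its pure partition function $Z$ is smooth, positive, and M\"obius covariant with weight $h$ in each variable. It has the following properties.
\begin{enumerate}
\item[(i)] $\cD_jZ=0$, where $\cD_j=\frac\kappa2\pa_j^2+\sum_{l\ne j}\big(\frac2{x_l-x_j}\pa_l-\frac{2h}{(x_l-x_j)^2}\big)$. Until a marked point is swallowed, the driving function of the curve from $x_j$ has differential $\sqrt\kappa\,dB+\kappa\pa_j\log Z\,dt$.
\item[(ii)] As $x_{j+1}\to x_j$, $(x_{j+1}-x_j)^{2h}Z$ tends to the partition function of the other links if $x_j,x_{j+1}$ are linked, and to $0$ otherwise.
\item[(iii)] The curve $\eta$ joining $x_a$ and $x_b$ has density $|x_a-x_b|^{-2h}\widehat Z(\HH\setminus\eta)/Z(x)$ with respect to chordal SLE$_\kappa$. Here $\widehat Z$ is the product over components of the partition functions of the other links, defined by conformal covariance. It is $0$ if one of these links is disconnected.
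\item[(iv)] If $\kappa\le6$, then $Z\le\prod_{\mathrm{links}}|x_a-x_b|^{-2h}$. If $\kappa\in(4,8)$, the integral
\[
I_\kappa=\int_{\prod_{l=1}^N[x_{2l-1},x_{2l}]}\Big(\prod_{i<j}|x_j-x_i|^2\prod_{l<l'}|u_l-u_{l'}|^8\prod_{i,l}|u_l-x_i|^{-4}\Big)^{1/\kappa}du
\]
is a linear combination of all pure partition functions with positive coefficients, and $I_6$ is constant.
\end{enumerate}
\end{Proposition}

Suppose we condition on some of the curves, or on initial arcs up to stopping times. The domain Markov property and reversibility of SLE show that what remains still has the defining resampling property. By uniqueness, it is a multiple SLE in each remaining component. We call this the \emph{Markov property}.

We use the following standard coordinates in the three cases of (\ref{exp}).

In Cases (A) and (B), $D=\HH$ and $z=\infty$. The finite marked points form a vector $x\in\cW=\{x_1<\dots<x_n\}$, with $n=2N$ and $n=2N-1$ respectively. In Case (B), $Z(x)$ means $\lim_{y\to\infty}y^{2h}Z(x,y)$. Put
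\[
\Delta=\prod_{i<j}(x_j-x_i)^{2/\kappa},\qquad \cT_L=\{|w|\ge L\}.
\]
Then $\cD_jZ=\cD_j\Delta=0$.

In Case (C), $D=\D$, $z=0$, and the $n=2N$ marked points are $e^{ix_j}$. Here $\cW=\{x_1<\dots<x_n<x_1+2\pi\}$ modulo $2\pi(1,\dots,1)$, and $Z$ is the partition function in $\D$. We use the radial Loewner equation and put
\[
\Delta=\prod_{i<j}\sin\Big(\frac{x_j-x_i}2\Big)^{2/\kappa},\qquad \cT_L=\{|w|\le1/L\},
\]
\[
\cD_j=\frac\kappa2\pa_j^2+\sum_{l\ne j}\Big(\cot\frac{x_l-x_j}2\,\pa_l-\frac h{2\sin^2((x_l-x_j)/2)}\Big).
\]
A change of coordinates (\cite{SW}; see also \cite{HW}) shows that the driving function keeps the form in (i), and that $\cD_jZ=\frac{(6-\kappa)(\kappa-2)}{8\kappa}Z$. Direct differentiation gives $\cD_j\Delta=\frac{1-n^2}{2\kappa}\Delta$.

In every case, when the curve from the $j$-th point grows, $x$ evolves with generator $\cL_jf=Z^{-1}(\cD_j(Zf)-f\cD_jZ)$. There are $\lfloor n/2\rfloor$ free curves, and we assume $n\ge2$. Define
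\[
G=\Delta/Z,\qquad\omega=\Delta^4,\qquad\cL f=\omega^{-1}\operatorname{div}(\omega\nabla f),\qquad A=A_z(\lfloor n/2\rfloor).
\]
The equations for $Z$ and $\Delta$ give
\begin{equation}\label{conj}
\frac1{nG}\sum_j\cL_j(Gf)=
\begin{cases}\frac\kappa{2n}\cL f&\text{in Cases (A), (B)},\\[2pt]
\frac\kappa{2n}\cL f-Af&\text{in Case (C)}.\end{cases}
\end{equation}
In Cases (A) and (B), $G$ is homogeneous of degree $n(n-1)/\kappa+2h\lfloor n/2\rfloor=A$. Write $\gap_j=x_{j+1}-x_j$, cyclically in Case (C).

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[(i)] The law of the $N$-SLE$_\kappa$ is weakly continuous in the marked points.
\item[(ii)] $Z\Delta^3\le C\min_j\gap_j$ on $\cW\cap\{|x|\le1\}$ in Cases (A) and (B), and on $\cW$ in Case (C).
\item[(iii)] If two adjacent linked points merge while the others stay fixed, the diameter of their curve tends to $0$ in probability.
\end{enumerate}
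\end{Lemma}
\begin{proof}
(i) After M\"obius maps tending to the identity, the endpoints of $\eta_1$ are fixed. The densities in Proposition \ref{facts}(iii) then converge almost everywhere, so the law of $\eta_1$ converges in total variation. Given $\eta_1$, use induction on $N$ in each component; the uniformizing maps extend continuously to the boundary.

(ii) For $\kappa\le6$, Proposition \ref{facts}(iv) bounds $Z\Delta^3$ by a product of the mutual distances, each with exponent at least $1$. For $\kappa>6$, H\"older's inequality gives
\[
Z\le CI_\kappa\le CI_6^{6/\kappa}\prod_l(x_{2l}-x_{2l-1})^{1-6/\kappa},
\]
an argument from \cite{FLPW}. Both sides are M\"obius covariant. The bound therefore holds in all three coordinates, and also for the pairing shifted cyclically by one. Hence $Z\le C\gap_j^{1-6/\kappa}$ for every $j$. Multiply by $\Delta^3\le C\gap_j^{6/\kappa}$.

(iii) We may take all points finite in $\pa\HH$. Let $\eps$ be the gap. Chordal SLE has diameter at most $\sqrt\eps$ with probability tending to $1$. On that event the density in Proposition \ref{facts}(iii) tends uniformly to $1$, by Proposition \ref{facts}(ii).
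\end{proof}

\subsection{Restriction and support}
Let $\Omega'\subset\Omega$ be simply connected domains that agree near two marked points. Consider curves that, after uniformizing $\Omega$, stay at positive distance from $\Omega\setminus\Omega'$. On these curves the chordal SLE$_\kappa$ laws satisfy
\begin{equation}\label{restr}
d\PP_{\Omega'}=\mathrm{const}\cdot e^{\mathbf c\Lambda/2}\,d\PP_\Omega,
\end{equation}
where $\Lambda$ is the Brownian loop mass of the loops in $\Omega$ that meet both the curve and $\Omega\setminus\Omega'$ (\cite[Section 5]{LSW}, \cite{Law}). For $\kappa>4$, such a curve may cut off parts of $\Omega\setminus\Omega'$ at finitely many times. The restriction local martingale is continuous at these times, and one applies it between them.

\begin{Lemma}\label{support}
An $N$-SLE$_\kappa$ is almost surely a uniform limit of families of disjoint simple crosscuts. It lies with positive probability in any neighborhood of such a family with the right link pattern.
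\end{Lemma}
\begin{proof}
For $N=1$ and initial arcs this is the support theorem of \cite{TY}. The final arc is handled by transience for the first claim. For the second, use that SLE stays with positive probability in the closure of any subdomain sharing its endpoints \cite[Lemma 3.6]{BPW}.

For general $N$, replace the curves one after another by close simple curves in their own complementary components. Each replacement is at positive distance from the other curves, so the later ones can be chosen to avoid it. For the second claim, the density in Proposition \ref{facts}(iii) is positive when $\eta_1$ is close to the first crosscut. Condition on $\eta_1$ and use induction.
\end{proof}

\subsection{Crossing estimates}
We use the following results of Kemppainen and Smirnov \cite[Sections 2 and 3]{KS}; non-simple curves are discussed in their Section 1.4. The hypothesis is their conformal bound on unforced crossings, written in the half-plane.

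\begin{Proposition}\label{ks}
Consider a conformally invariant family of laws of chordal Loewner curves $\gamma$, closed under passing to the conditional law of the remainder after a stopping time. Suppose that $\PP[\gamma\not\subset B(0,L)]\to0$ as $L\to\infty$, uniformly over its members in $\HH$ with endpoints in $[-1,1]$. Then the following bounds hold uniformly over the family.
\begin{enumerate}
\item[(i)] If the domain is $U\subset\HH$ and the endpoints can be joined in $U\cap B(z,s)$, then $\PP[\gamma\not\subset B(z,t)]\le C(s/t)^c$.
\item[(ii)] If the domain is $\D$, the probability of $q$ crossings of an annulus with radii $s<t$ is at most $C_q(s/t)^{c_q}$, where $c_q\to\infty$.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{cross}
Proposition \ref{ks} applies to the marginal laws of the curves in multiple SLEs with at most $N$ curves.
\end{Lemma}
\begin{proof}
It applies to chordal SLE, and the Markov property gives the required closure. Let $\eta$ have its endpoints in $[-1,1]$. Condition on the other curves, and suppose that those nested inside $\eta$ lie in $\ol B(0,R)$, where $R\ge1$. Following their outer boundary, we can join the endpoints of $\eta$ within $B(0,2R)$ in its domain. By (i) for chordal SLE, $\eta\subset B(0,KR)$ with conditional probability at least $1-CK^{-c}$. Induction on the depth of nesting gives $\PP[\eta\not\subset B(0,K^N)]\le CK^{-c}$. (See \cite[Lemma 4.5]{Kar} for a related discrete statement.)
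\end{proof}

\subsection{Heat kernels}
In Cases (A) and (B), $\cL$ is the symmetric part of the Dunkl Laplacian of type $A$ with multiplicity $4/\kappa$. By \cite{Ro1,Ro2}, its heat kernel is
\begin{equation}\label{heat}
\Gamma_t(x,y)=c\,t^{-d/2}\int\exp\Big(-\frac{|x|^2+|y|^2-2\xi\cdot y}{4t}\Big)\mu_x(d\xi),\qquad d=n+\frac{4n(n-1)}\kappa.
\end{equation}
Here $\mu_x$ is a probability measure on the convex hull of the permutations of $x$. One has $\pa_t\Gamma=\cL_y\Gamma$ and $\int_\cW\Gamma_t(x,y)\omega(y)dy=1$. For $x,y\in\cW$, the numerator in the exponent is at least $|x-y|^2$, by the rearrangement inequality. Since $|\xi|\le|x|$, we also have
\begin{equation}\label{heatdiff}
|\Gamma_t(x,y)-\Gamma_t(0,y)|\le C|x|t^{-1/2}\,\Gamma_{2t}(0,y),\qquad t\ge|x|^2.
\end{equation}

In Case (C), $\cW$ modulo rotations is a simplex. The Heckman--Opdam Jacobi polynomials are smooth eigenfunctions of $\cL$, and their span is dense in the continuous functions on the closed simplex. The semigroup $P_\tau$ generated by $\frac\kappa{2n}\cL$ is Markov and symmetric with respect to $\omega$. For $\tau\ge1$, its kernel with respect to the normalized measure $\omega\,dx$ is uniformly $1+O(e^{-c\tau})$. See \cite{RR}; the last estimate is read from the uniformly convergent eigenfunction expansion there.

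\section{A Differential Inequality}\label{s3}
In standard coordinates, let $p(x,L)$ be the probability that all free curves meet $\cT_L$. It is positive by Lemma \ref{support}, and nonincreasing in $L$. By Lemma \ref{basic}(i),
\begin{equation}\label{semi}
p(x,L')\le\liminf_{y\to x}p(y,L)\le\limsup_{y\to x}p(y,L)\le p(x,L),\qquad L'>L.
\end{equation}
Put $\phi=p/G$ and $\langle\zeta\rangle_L=\int_\cW\zeta(x)\phi(x,L)\omega(x)dx$. Note that $\phi\omega=pZ\Delta^3$.

\begin{Lemma}\label{ineq}
There is $\lambda>0$ such that the following hold as distributions in $L$, for every smooth $\zeta\ge0$ on $\R^n$. In Cases (A) and (B), if $\zeta$ is supported in $\{|x|<1/4\}$, then
\begin{equation}\label{ineqAB}
|\langle\cL\zeta\rangle_L|\le-\lambda\pa_L\langle\zeta\rangle_L,\qquad 1/2<L<2.
\end{equation}
In Case (C), if $\zeta$ is invariant under rotations of the disc, then
\begin{equation}\label{ineqC}
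(L+\lambda)\pa_L\langle\zeta\rangle_L\le\big\langle\tfrac\kappa{2n}\cL\zeta-A\zeta\big\rangle_L\le(L-\lambda)\pa_L\langle\zeta\rangle_L,\qquad L>2.
\end{equation}
\end{Lemma}
\begin{proof}
First suppose that $\zeta|_\cW$ has compact support $K\subset\cW$. Choose a neighborhood $O\Subset\cW$ of $K$, contained in $\{|x|<1/4\}$ in Cases (A) and (B). Grow the curve from the $j$-th point for capacity time $t$. The configuration leaves $O$ with probability $o(t)$, uniformly in $x\in K$.

If it stays in $O$ and $t$ is small, the hull does not meet $\cT_L$. On $\cT_L$ the Loewner equation gives $\pa_tg_t=O(1)$ in Cases (A) and (B), and $\pa_t\log|g_t|=1+O(1/L)$ in Case (C). So the image of $\cT_L$ lies between the two sets $\cT_{L-t(v\pm\lambda)}$, where $v=0$ in Cases (A) and (B), and $v=L$ in Case (C).

Let $\Pi_t$ be the semigroup of $\cL_j$, with its coefficients smoothly cut off outside $O$. The Markov property gives, on $K$ and locally uniformly in $L$,
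\[
\Pi_tp(\cdot,L-t(v-\lambda))-o(t)\le p(\cdot,L)\le\Pi_tp(\cdot,L-t(v+\lambda))+o(t).
\]
Integrate against a nonnegative test function $\psi(x,L)$, and move $\Pi_t$ and the change of $L$ onto $\psi$. We have $(\Pi_t^*\psi-\psi)/t\to\cL_j^*\psi$ in $L^1$, because the formal adjoint $\cL_j^*$ is a smooth diffusion generator plus a bounded potential. Hence, in distributions,
\[
(v+\lambda)\pa_Lp\le\cL_jp\le(v-\lambda)\pa_Lp.
\]
Average over $j$, and use (\ref{conj}) and the symmetry of $\cL$ with respect to $\omega$. After increasing $\lambda$, this proves the lemma for such $\zeta$. The constant $\lambda$ does not depend on $K$.

For general $\zeta$, apply this to $\zeta\chi_\eps$. Here $\chi_\eps=\prod_j\chi_0(\gap_j/\eps)$, where $\chi_0\ge0$ is smooth, vanishes on $[0,1]$, and equals $1$ on $[2,\infty)$. The drift of $\cL$ is $O(1/\min_j\gap_j)$. So $\langle\chi_\eps\cL\zeta\rangle_L\to\langle\cL\zeta\rangle_L$ by Lemma \ref{basic}(ii), and
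\[
|\langle\cL(\zeta\chi_\eps)-\chi_\eps\cL\zeta\rangle_L|
\le\frac{C_\zeta}\eps\sum_j\int_{\operatorname{supp}\zeta\cap\cW\cap\{\eps\le\gap_j\le2\eps\}}\frac{pZ\Delta^3}{\gap_j}\,dx.
\]
The integrand is bounded, by Lemma \ref{basic}(ii). It tends to $0$ as $\gap_j\to0$ with the other points fixed. Indeed, if the two points are linked, then $p\to0$ by Lemma \ref{basic}(iii). If they are not, then $Z\Delta^3=o(\gap_j)$ by Proposition \ref{facts}(ii). After the substitution $\gap_j=\eps a$, dominated convergence shows that the right side tends to $0$.
\end{proof}

\section{One-point Estimates}\label{s4}
\subsection{All free curves}
\begin{Theorem}\label{all}
There is $C_*\in(0,\infty)$, depending only on $\kappa$, the case and the link pattern, such that
\[
p(x,L)=C_*G(x)L^{-A}\times
\begin{cases}1+O(|x|/L)&\text{in Cases (A), (B), for $|x|\le cL$},\\
1+O(L^{-\delta})&\text{in Case (C), for $L\ge C$}.\end{cases}
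\]
The errors are uniform in $x$.
\end{Theorem}
\begin{proof}
\emph{Cases (A) and (B).} By scaling, $\phi(x,L)=L^{-A}\phi(x/L,1)$. We must show that $\phi(x,1)=C_*+O(|x|)$ with $C_*>0$. Scaling also shows that $\langle\zeta\rangle_L$ is smooth in $L$ and $\langle\cL\zeta\rangle_L$ is continuous in $L$. So (\ref{ineqAB}) holds pointwise, and
\begin{equation}\label{scale}
L\pa_L\langle\zeta\rangle_L=(d-A)\langle\zeta\rangle_L+\langle y\cdot\nabla\zeta(y)\rangle_L.
\end{equation}

Take a smooth radial $\chi\ge0$, supported in $\{|y|<1/4\}$ and equal to $1$ on $\{|y|\le1/8\}$. For $|x|\le1/16$ and $1/2<L<2$, put $u(t,x,L)=\langle\chi\Gamma_t(x,\cdot)\rangle_L$. The function $\phi\omega$ is bounded on the support of $\chi$, and the derivatives of $\chi$ are supported away from $x$. Thus (\ref{heat}) and (\ref{ineqAB}) give
\begin{equation}\label{u1}
|\pa_tu|\le-\lambda\pa_Lu+Ce^{-c/t},\qquad 0<t\le1.
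\end{equation}

We first take $x=0$. Since $y\cdot\nabla_y\Gamma_t(0,y)=-2t\pa_t\Gamma_t(0,y)-d\,\Gamma_t(0,y)$, formula (\ref{scale}) becomes
\begin{equation}\label{u2}
-L\pa_Lu=Au+2t\pa_tu+O(e^{-c/t}).
\end{equation}
Inserting this in (\ref{u1}) gives $|\pa_tu|\le Cu+Ce^{-c/t}$ for $t\le2t_0$, with $t_0$ a small constant. By Gronwall's inequality, started at $2t_0$, the functions $u$, $\pa_tu$ and $\pa_Lu$ are bounded at $x=0$ for $t\le2t_0$. Using (\ref{u2}) again, we find $C_*\ge0$ with
\begin{equation}\label{u3}
u(t,0,L)=C_*L^{-A}+O(t).
\end{equation}
If $C_*=0$, Gronwall's inequality started at $0$ gives $u(t,0,1)\le Ce^{-c/t}$. But $\phi>0$, so integrating over a small ball gives $u(t,0,1)\ge c_\eps e^{-\eps/t}$ for every $\eps>0$. Hence $C_*>0$.

Next we compare $x$ with $0$. If $|\zeta|\le\widetilde\zeta$, applying (\ref{ineqAB}) to $\widetilde\zeta\pm\zeta$ gives $|\langle\cL\zeta\rangle_L|\le-\lambda\pa_L\langle\widetilde\zeta\rangle_L$. For $|x|^2\le t\le t_0$, (\ref{heatdiff}) allows us to take
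\[
\zeta=\chi\cdot(\Gamma_t(x,\cdot)-\Gamma_t(0,\cdot)),\qquad\widetilde\zeta=C|x|t^{-1/2}\chi\Gamma_{2t}(0,\cdot).
\]
The terms of $\cL\zeta$ containing derivatives of $\chi$ are $O(|x|)$ by (\ref{heat}). Since $\pa_Lu(2t,0,L)$ is bounded,
\[
|\pa_t(u(t,x,L)-u(t,0,L))|\le C|x|t^{-1/2}.
\]
At $t=t_0$ the difference is $O(|x|)$. Integrating down to $t=|x|^2$ and using (\ref{u3}), we get
\begin{equation}\label{u4}
u(|x|^2,x,L)=C_*L^{-A}+O(|x|).
\end{equation}

Finally, by (\ref{u1}), $u(t,x,L-\lambda t)+Ct$ is nondecreasing in $t$, and $u(t,x,L+\lambda t)-Ct$ is nonincreasing. As $t\to0$, the contribution to $u$ from outside any neighborhood of $x$ tends to $0$. So (\ref{semi}) gives
\[
u(|x|^2,x,1+\lambda|x|^2)-C|x|^2\le\phi(x,1)\le u(|x|^2,x,1-2\lambda|x|^2)+C|x|^2.
\]
Together with (\ref{u4}), this proves the claim.

\emph{Case (C).} Let $L\ge L_0>2+2\lambda$ and $\tau_\pm=\log\frac{L\pm\lambda}{L_0\pm\lambda}$. In this range (\ref{ineqC}) shows that $\langle\zeta\rangle_L$ is locally Lipschitz. It says that $\phi$ is a subsolution of $\pa_\tau=\frac\kappa{2n}\cL-A$ in the time $\tau_+$, and a supersolution in the time $\tau_-$. Test against $e^{-A\tau}P_\tau\zeta$, run backward in time, where $\zeta\ge0$ is a finite combination of Jacobi polynomials. By density,
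\[
e^{-A\tau_-}P_{\tau_-}\phi(\cdot,L_0)\le\phi(\cdot,L)\le e^{-A\tau_+}P_{\tau_+}\phi(\cdot,L_0)\qquad\text{a.e.}
\]
Let $a(L)>0$ be the $\omega$-average of $L^A\phi(\cdot,L)$. Averaging gives $a(L)=a(L_0)e^{O(1/L_0)}$, so $a(L)=C_*(1+O(1/L))$ with $C_*\in(0,\infty)$. Now take $L_0=\sqrt L$ and use the kernel estimate for $P_\tau$. This gives the result for almost every $x$, and (\ref{semi}) extends it to every $x$.
\end{proof}

\subsection{Subsets of the curves}
For a set $S$ of free curves, let $E_S(L)$ be the event that all of them meet $\cT_L$.

\begin{Theorem}\label{subsets}
Use standard coordinates, with $x\in[-2,2]^n$ in Cases (A) and (B). For every set $S$ of $k\ge1$ free curves there is $g_S(x)\in[0,C]$ such that
\[
\PP[E_S(L)]=L^{-A_z(k)}(g_S(x)+O(L^{-\delta})),\qquad L\ge1,
\]
uniformly in $x$. In Cases (A) and (B) one may take $\delta=1$, and $g_S>0$ if $S$ is closed.
\end{Theorem}
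\begin{proof}
If $S$ consists of all free curves, take $g_S=C_*G$. This is bounded, by Theorem \ref{all} at one large $L$ and the bound $p\le1$.

We proceed by downward induction on $k$. Write $\alpha=A_z(k)$ and $\gamma=A_z(k+1)-\alpha$. In Cases (A) and (B), $\gamma\ge(8k+8-\kappa)/\kappa>1=\delta$. In Case (C), decrease $\delta$ so that $\delta<\min(\gamma,1)$.

Condition on the free curves not in $S$. Let $R$ be the largest $L\ge1$ such that one of them meets $\cT_L$, with $R=1$ if there is none. Let $D'$ be the component of their complement at $z$. If some remaining link does not belong to $D'$, put $\Xi=0$; then $E_S(L)$ is impossible for $L>R$.

Otherwise, map $D'$ onto the standard domain, with the hydrodynamic normalization in Cases (A) and (B), and fixing $0$ in Case (C). Let $y$ be the image configuration. In Cases (A) and (B), $|y|\le CR$, and we put $\rho=1$. In Case (C), let $\rho\asymp1/R$ be the conformal radius of $D'$. Put $\Xi=C_*G(y)\rho^{-\alpha}$, with $C_*$ and $G$ taken for the remaining links. By Koebe's distortion theorem, the image of $\cT_L$ lies between the sets $\cT_{\rho L(1\pm CR/L)}$. So, by Theorem \ref{all}, the conditional probability of $E_S(L)$ is
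\begin{equation}\label{cond}
\Xi L^{-\alpha}\big(1+O((R/L)^\delta)\big),\qquad L\ge C_0R.
\end{equation}
We choose $C_0$ so that the error term is at most $1/2$ in absolute value.

By the induction hypothesis, $\PP[E_S(L),R\ge L]\le CL^{-\alpha-\gamma}$ for $L\ge1$. Applying (\ref{cond}) with $L=C_02^{j+1}$ gives
\[
\EE[\Xi;2^j\le R<2^{j+1}]\le C2^{j\alpha}\,\PP[E_S(2^j),R\ge2^j]\le C2^{-j\gamma}.
\]
Thus $\EE[\Xi R^\delta]\le C$. Splitting according to whether $R\le L/C_0$, we get
\[
L^\alpha\PP[E_S(L)]=\EE[\Xi]+O(L^{-\delta}).
\]
So we take $g_S=\EE[\Xi]$. If $S$ is closed, Lemma \ref{support} shows that all remaining links belong to $D'$ with positive probability, and so $g_S>0$.
\end{proof}

\begin{Corollary}\label{local}
Suppose $z\in\R$ or $B(z,s)\subset\HH$. Let $U\subset\HH$ be simply connected and contain $B(z,s)\cap\HH$. Let $\PP_U$ be the law of a multiple SLE in $U$ with no marked point in $B(z,s)\setminus\{z\}$. For a set $S$ of $k\ge1$ free curves and $a\le s$,
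\[
\PP_U[\text{all curves of $S$ meet }\ol B(z,a)]=(a/s)^{A_z(k)}\big(g+O((a/s)^\delta)\big),
\]
where $g\in[0,C]$ does not depend on $a$.
\end{Corollary}
\begin{proof}
If $z\in\HH$, map $(U,z)$ onto $(\D,0)$. If $z\in\R$, map $U$ onto $\HH$ with expansion $-s/(w-z)+o(1)$ at $z$. By reflection this map is univalent on $B(z,s)$, so it sends the marked points other than $z$ into $[-2,2]$. In both cases apply Koebe's distortion theorem and Theorem \ref{subsets}.
\end{proof}

\section{Arcs Near a Point}\label{s5}
Fix an $N$-SLE$_\kappa$ in $\HH$ with finite marked points. Call a radius $b\le1$ \emph{allowed} at $z\in\ol\HH$ if $\ol B(z,2b)\setminus\{z\}$ contains no marked point and, when $z\in\HH$, $\ol B(z,2b)\subset\HH$.

Let $s<t\le b$. A \emph{visit} is a maximal subarc of one of the curves that lies in $B(z,t)$ and meets $\ol B(z,s)$. Let $\cN(z;s,t)$ be the number of visits, not counting one that ends at a marked point $z$. It is nondecreasing in $s$ and nonincreasing in $t$. By Lemma \ref{cross} and a M\"obius map to $\D$, for every $K$ there is $M$ such that
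\begin{equation}\label{crude}
\PP[\cN(z;s,t)>M]\le C_K(s/t)^K,
\end{equation}
uniformly for $z$ in a compact set.

The part of a visit between its first and last times in $\ol B(z,s)$ is an \emph{inner arc}. Its endpoints on $\pa B(z,s)$ are \emph{tips}. The remaining parts of the curves are the \emph{outer arcs}. Let $\cO(z;s,t)$ be the $\sigma$-algebra generated by the outer arcs, with their order along each curve.

\subsection{The conditional law of the inner arcs}
We first exclude some degeneracies. The functions $|\eta_j-z|$ have countably many local minimum values. So, by Fubini's theorem, for all $s$ outside a Lebesgue null set, almost surely no inner arc is a single point. We call such $s$ \emph{generic}.

Next, in a domain with locally connected boundary, SLE almost surely does not pass through a given boundary point of the plane at a time other than its first or last. Indeed, the prime ends over that point form a set of zero capacity by Beurling's theorem \cite[Chapter 9]{Pom}, hence of Hausdorff dimension $0$. Such a set is avoided, by the bound with exponent $8/\kappa-1$ in Corollary \ref{local}.

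Apply this to the remainder of a curve after a tip. Apply it also to the part of a curve between the end of one visit and the start of the next visit but one, given everything else; a missing visit is replaced by the corresponding endpoint of the curve. We find that for generic $s$, almost surely the tips are distinct, they lie in $\HH$, and no inner arc contains a tip of another.

Let $2t\le T\le b$, and let $H=\{\cN(z;s,t)=\cN(z;s,T)\}$. This is the event that every outer arc reaches $\pa B(z,T)$, so $H\in\cO(z;s,t)$. On $H$, remove the outer arcs from $\HH\cap B(z,T)$, and let $U$ be the component containing $\HH\cap B(z,s)$. It is simply connected. Let $\PP_U$ be the law of the multiple SLE in $U$ with the endpoints and link pattern of the inner arcs. Let $\mathrm{St}$ be the event that all these arcs stay in $B(z,t)$.

\begin{Lemma}\label{gibbs}
Let $s$ be generic. On $H$, the conditional law $\nu$ of the inner arcs given $\cO(z;s,t)$ is proportional to $\mathbf1_{\mathrm{St}}e^{-\mathbf c\Lambda/2}\PP_U$, where $0\le\Lambda\le C(t/T)^{1/2}$. Consequently, if $\cN(z;s,t)\le M$ and $s/t\le c$, then
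\begin{equation}\label{compare}
C^{-1}\PP_U[\,\cdot\cap\mathrm{St}]\le\nu\le C\PP_U,\qquad
\|\nu-\PP_U\|_{\mathrm{TV}}\le C\big((s/t)^c+(t/T)^{1/2}\big),
\end{equation}
with constants depending only on $\kappa$ and $M$.
\end{Lemma}
\begin{proof}
Suppose $\eta_j$ has $q$ inner arcs, and let $\gamma$ be the $i$-th. Its start is a stopping time of $\eta_j$. Its end is the start of the $(q+1-i)$-th inner arc of the reversed remainder, which is a stopping time of that curve. Condition on the other curves and on these two parts of $\eta_j$. What is left is an SLE in a simply connected domain $\Omega_\gamma$, and there are exactly $q$ inner arcs if and only if it stays in $B(z,t)$. Thus under $\nu$ each arc $\gamma$, given the others, is an SLE in $\Omega_\gamma$ conditioned to stay in $B(z,t)$.

Let $\Lambda$ be the mass of the loops in $\HH$ that avoid the outer arcs, meet an inner arc, and leave $B(z,T)$. These loops avoid an unbounded connected set meeting $\ol B(z,s)$. By scale invariance and Beurling's estimate, those whose largest distance from $z$ lies in $[R,2R]$ have mass $O((t/R)^{1/2})$. Summing over $R=2^jT$ gives the bound on $\Lambda$.

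Let $U_\gamma$ be the component left to $\gamma$ in $U$ by the other inner arcs. The loop mass in (\ref{restr}) for $U_\gamma\subset\Omega_\gamma$ differs from $\Lambda$ by a function of the other arcs. So the normalization of $e^{\mathbf c\Lambda/2}\nu$ is invariant under resampling any $\gamma$ as an SLE in $U_\gamma$ conditioned to stay in $B(z,t)$. The same is true of $\PP_U[\,\cdot\mid\mathrm{St}]$. We show that only one probability measure has this property, adapting the irreducibility argument of \cite[Section 4]{Z3}.

Map the component of $U\cap B(z,t)$ containing $\HH\cap B(z,s)$ onto $\HH$, with all endpoints finite. List the links so that each comes after those nested inside it. In any configuration, the endpoints of each link can be joined by a crosscut avoiding the other arcs. So the real segment between them is at positive distance from all arcs later in the list.

For each integer $\ell$, fix disjoint closed tubes around crosscuts joining the linked points, each within distance $1/\ell$ of the corresponding segment. Let $\mu_\ell$ be the product of the chordal SLE laws in $U$, each restricted to its tube. It is nonzero by Lemma \ref{support}.

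Now resample the arcs in the listed order. If $\ell$ is large, depending on the initial configuration, each tube is unobstructed at its turn, provided the earlier arcs have landed in theirs. By (\ref{restr}), $\mu_\ell$ is then absolutely continuous with respect to the law after the sweep. It follows that $\mu_\ell$ is absolutely continuous with respect to any given invariant probability measure, for all large $\ell$. So no two invariant probability measures are mutually singular. If there were two different ones, the positive and negative parts of their difference would be invariant and mutually singular. This proves uniqueness.

Finally, $\PP_U[\mathrm{St}]\ge1-C(s/t)^c$ by Lemma \ref{cross}, which gives (\ref{compare}).
\end{proof}

\begin{Lemma}\label{escape}
If there are $k\ge1$ free inner arcs and $a\le s$, then
\[
\PP_U[\text{all arcs meet }\ol B(z,a),\text{ and $\mathrm{St}$ fails}]\le C(a/s)^{A_z(k)}(s/t)^c.
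\]
\end{Lemma}
\begin{proof}
Write $\alpha=A_z(k)$. Choose $s=s_0>s_1>\dots>s_q\ge a$ with $s_l\asymp2^{-l}s$ and $s_q\asymp a$, where $s_1,\dots,s_q$ are generic for $\PP_U$. At level $l$, reveal each curve from its endpoints other than $z$ until it hits $\ol B(z,s_l)$. All curves hit this disc with probability at most $C(s_l/s)^\alpha$, by Corollary \ref{local}. In that case the unrevealed parts form a multiple SLE. By Lemma \ref{cross}, they leave $B(z,t)$ with conditional probability at most $C(s_l/t)^c$.

An exit from $B(z,t)$ is either revealed between some levels $l$ and $l+1$, or is made by the parts left at level $q$. In the first case we apply Corollary \ref{local} once more, at level $l+1$. The total probability is at most
\[
C\sum_{l\le q}(s_l/s)^\alpha(s_l/t)^c(a/s_l)^\alpha\le C(a/s)^\alpha(s/t)^c.\qedhere
\]
\end{proof}

\subsection{A product bound}
\begin{Lemma}\label{product}
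Let $z_1,\dots,z_m$ lie in a compact subset of $\ol\HH$. Let $a_i<b_i$, where $b_i$ is allowed at $z_i$ and the discs $B(z_i,b_i)$ are disjoint. Let $F$ be an event that belongs to $\cO(z_i;s,t)$ for all $i$ and $s<t\le b_i/2$. For $k_i\ge1$ and $\eps\in(0,1)$,
\[
\PP[F,\ \cN(z_i;a_i,b_i)\ge k_i\text{ for all }i]\le C\,\PP[F]^{1-\eps}\prod_i(a_i/b_i)^{A_{z_i}(k_i)}.
\]
Here $C$ depends only on the law of the curves, the compact set, $\ul k$ and $\eps$.
\end{Lemma}
\begin{proof}
Assume $\PP[F]>0$. Put $\alpha_i=A_{z_i}(k_i)$, $\alpha=\sum_i\alpha_i$ and $K=4\alpha+\alpha/\eps$. Take $M$ from (\ref{crude}). Choose $\sigma\asymp\PP[F]^{\eps/\alpha}$ so that $2^{M+1}\sigma$ is small enough for (\ref{compare}), and so that the radii $s_{i,l}=b_i\sigma^{2^l-1}$ are generic for $l\ge1$.

Call level $l\ge0$ \emph{bad} at $z_i$ if $\cN(z_i;s_{i,l+1},2^{-M-1}s_{i,l})>M$. This has probability at most $C\sigma^{K2^l}$. Let $l_i$ be the first level that is not bad, and put $s_i=s_{i,l_i+1}$. By monotonicity and the pigeonhole principle, there is $t_i\in\{2^{-j}s_{i,l_i}:1\le j\le M+1\}$ for which
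\[
H_i=\{\cN(z_i;s_i,t_i)=\cN(z_i;s_i,2t_i)\le M\}
\]
occurs.

Now fix deterministic values of all $l_i$ and $t_i$, and let $l=\max_il_i$. Let $F'$ be the event that $F$ occurs and that level $l_i-1$ is bad at $z_i$ whenever $l_i\ge1$. The events $F'$ and $H_i$, and all the events concerning the other points, belong to $\cO(z_i;s_i,t_i)$.

If $a_i\le s_i$ and $\cN(z_i;a_i,b_i)\ge k_i$, then $k_i$ free inner arcs meet $\ol B(z_i,a_i)$. On $H_i$ this has conditional probability at most $C(a_i/s_i)^{\alpha_i}$, by (\ref{compare}) and Corollary \ref{local}. If $a_i>s_i$, the same bound is trivial. Treating the points one after another, we see that our choice of the $l_i$ and $t_i$ contributes at most
\[
C\sigma^{-(2^{l+1}-1)\alpha}\,\PP[F']\prod_i(a_i/b_i)^{\alpha_i}.
\]
For $l=0$, the factor before the product is at most $C\PP[F]^{1-\eps}$. For $l\ge1$, we have $\PP[F']\le C\sigma^{K2^{l-1}}$, so the factor is at most $C\sigma^{2^{l-1}\alpha/\eps}$. There are at most $C(l+1)^m$ choices for each $l$. Hence the factors with $l\ge1$ sum to at most $C\sigma^{\alpha/\eps}\le C\PP[F]$.
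\end{proof}

\section{Green's Functions}\label{s6}
In this section constants may also depend on the domain and the points.

\begin{proof}[Proof of Theorem \ref{main1}]
By homogeneity and translation invariance of $G$, the expression (\ref{formula}) does not depend on the choice of $f$. So we may assume $x\in[-2,2]^n$. Let $L=1/(r|(1/f)'(z)|)$. Since $1/f$ extends conformally near $z$, the image of $D\cap B(z,r)$ lies between the sets $\HH\cap\cT_{L(1\pm Cr)}$. Apply Theorem \ref{subsets} with $\delta=1$. The identities $g_S=C_*G$ and $g_S=\EE[\Xi]$ from its proof give (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By conformal invariance and the same comparison of discs, we may work in $\HH$, with all points finite and with closed discs. Fix $b$ allowed at every $z_i$, such that the discs $\ol B(z_i,2b)$ are disjoint. Let $E(\ul r)$ be the event in the theorem, and put
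\[
Q_{\ul k}(\ul r)=\PP[E(\ul r),\ \cN(z_i;r_i,b)=k_i\text{ for all }i],\qquad
\pi_{\ul k}(\ul r)=\prod_ir_i^{A_{z_i}(k_i)}.
\]

\emph{Step 1: reduction to $\cK$.} We claim that on $E(\ul r)$ the vector $(\cN(z_i;r_i,b))_i$ dominates an admissible vector. For small $\eps$ we have $\cN(z_i;r_i+2\eps,b)=\cN(z_i;r_i,b)$. By Lemma \ref{support}, approximate the curves within $\eps$ by disjoint smooth simple crosscuts in general position. These have at most $\cN(z_i;r_i,b)$ counted visits for the radii $r_i+\eps<b+\eps$, and each member of $S_i$ makes one.

Cut $\HH\cap B(z_i,b+\eps)$ just inside the chords that are not visits, and keep the part at $z_i$. This is a topological disc or half-disc that meets the crosscuts exactly in their visits. An isotopy makes these sets round, which proves the claim.

So the vector either lies in $\cK$, or dominates some $\ul k\in\cK$ and exceeds it in a coordinate. Since $A_z(k)$ is strictly increasing in $k$, Lemma \ref{product} gives
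\begin{equation}\label{reduce}
\PP[E(\ul r)]=\sum_{\ul k\in\cK}\Big(Q_{\ul k}(\ul r)+O\big(\pi_{\ul k}(\ul r)\max_ir_i^\delta\big)\Big).
\end{equation}

\emph{Step 2: convergence.} Fix $\ul k\in\cK$, an index $i$, and the radii $r_l$, $l\ne i$. Let $r_i=a$ vary in $[r/2,r]$, with $r$ small. Write
\[
\alpha=A_{z_i}(k_i),\qquad\gamma=A_{z_i}(k_i+1)-\alpha,\qquad\pi'=\prod_{l\ne i}r_l^{A_{z_l}(k_l)}.
\]
Take $T=b$, $t=r^{1/2}$, and a generic $s\asymp r^{1-\eps}$, where $\eps<1/4$ is a small constant. Let $E'$ be the event that the conditions defining $Q_{\ul k}$ hold at all points other than $z_i$. Put
\begin{align*}
H_i&=\{\cN(z_i;s,t)=\cN(z_i;s,T)=k_i,\text{ and each member of $S_i$ has an inner arc}\},\\
I_i(a)&=\{\text{all inner arcs meet }\ol B(z_i,a)\}.
\end{align*}
Both $E'$ and $H_i$ belong to $\cO=\cO(z_i;s,t)$.

The event $E'\cap H_i\cap I_i(a)$ is contained in the event defining $Q_{\ul k}$. On their difference, $\cN(z_i;s,t)\ge k_i+1$ and the event $F=\{\cN(z_i;t,b)\ge k_i\}$ occurs. Lemma \ref{product} gives $\PP[F]\le Ct^\alpha$. A second application bounds the probability of the difference by
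\[
C\pi'(s/t)^{\alpha+\gamma}t^{\alpha(1-\eps)}\le C\pi'r^{\alpha+\gamma/4},
\]
if $\eps$ is small.

The total variation error in (\ref{compare}) is $O(r^c)$, with $c$ independent of $\eps$. So, for small $\eps$, Corollary \ref{local} gives
\[
\PP[I_i(a)\mid\cO]=(a/s)^\alpha\big(g_i+O(r^{\eps\delta})\big)\quad\text{on }H_i.
\]
Here $g_i$ is $\cO$-measurable and does not depend on $a$. Also $\PP[E'\cap H_i]\le C\pi's^\alpha$, by Lemma \ref{product}. Therefore
\[
\frac{Q_{\ul k}(\ul r)}{\pi_{\ul k}(\ul r)}=\frac{\EE[g_i;E'\cap H_i]}{\pi's^\alpha}+O(r^{\delta'})
\]
for some $\delta'>0$, and the main term does not depend on $a$. Thus the ratio oscillates by $O(r^{\delta'})$ as $r_i$ ranges over $[r/2,r]$, uniformly in the other radii. Summing over dyadic scales in each coordinate, we obtain $G_{\ul k}\in[0,\infty)$ with
\begin{equation}\label{limit}
Q_{\ul k}(\ul r)/\pi_{\ul k}(\ul r)=G_{\ul k}+O\big(\max_ir_i^{\delta'}\big).
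\end{equation}

\emph{Step 3: positivity.} Define $H_i$, $I_i$ and $g_i$ at every point, now with $T=b$, $t=b/2$, and a small generic $s$. Since $\ul k$ is admissible, it has a drawing for the discs $\ol B(z_i,2b)$ whose arcs are equally spaced radial segments in each region $\{s/2\le|w-z_i|\le2b\}$. By Lemma \ref{support}, with positive probability the curves are within $cs$ of this drawing, where $c$ is a small constant. Then every $H_i$ occurs.

On the same event, consider a boundary arc of $U$ between consecutive tips. Its harmonic measure, seen from $z_i$ in Case (C) and from the point at height $s/2$ above $z_i$ otherwise, is bounded below independently of $s$. Indeed, with probability bounded below, Brownian motion leaves $B(z_i,s)$ between these tips and then hits an adjacent outer arc inside $B(z_i,2s)$. So in the coordinates of Corollary \ref{local}, the marked points lie in a fixed compact subset of $\cW$. In Case (C), the conformal radius of $U$ is at most $4s$. Since $G$ is positive and continuous, $g_i\ge g_0>0$, with $g_0$ independent of $s$.

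Put $H_i'=H_i\cap\{g_i\ge g_0\}$, so that $\PP[\bigcap_iH_i']>0$. On $H_i'$, (\ref{compare}), Corollary \ref{local} and Lemma \ref{escape} give
\[
\PP[I_i(r_i)\mid\cO(z_i;s,t)]\ge C^{-1}(r_i/s)^{A_{z_i}(k_i)}\big(g_0-C(r_i/s)^\delta-C(s/t)^c\big).
\]
Fix $s$ so that $C(s/t)^c\le g_0/2$. For $l\ne i$, the event $H_l'\cap I_l(r_l)$ belongs to $\cO(z_i;s,t)$. Treating the points one after another gives $Q_{\ul k}(\ul r)\ge c\,\pi_{\ul k}(\ul r)$ for small $\ul r$. So $G_{\ul k}>0$, and the theorem follows from (\ref{reduce}) and (\ref{limit}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
We use the second moment method of \cite{LR}. Let $X=\eta_1\cap\eta_2$. Note that $A=A_z(2)<2$ for $z\in\HH$. The boundary exponent for two curves is $24/\kappa-2>1$. So Corollary \ref{local} and a covering argument show that almost surely $X\cap\R$ contains no unmarked point. The curves are bounded and avoid each other's endpoints. Hence $X$ is a compact subset of $\HH$, and it suffices to prove convergence of
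\[
Y_r=\int_VJ_r(z)\,d^2z,\qquad J_r(z)=r^{-A}\mathbf1\{\dist(z,X)\le r\},
\]
for each compact $V\subset\HH$.

Fix $b$ allowed at all points of $V$. Let $z,w\in V$, $\rho=|z-w|$, and $a,a'\in[r/2,r]$. If $2r<\rho<b/2$, apply Lemma \ref{product} to the two discs of radius $\rho/2$, with $F=\{\cN(z;2\rho,b)\ge2\}$. If $\rho\le2r$, apply it to one point. For any small $\eps'>0$ we get
\[
\EE[J_a(z)J_{a'}(w)]\le C\max(\rho,r)^{-A-\eps'}.
\]
So the pairs with $\rho\le r^{1/4}$ contribute $O(r^c)$ to $\EE[(Y_r-Y_a)^2]$.

For $\rho>r^{1/4}$, repeat Step 2 at $z$, with two visits, $T=r^{1/3}$, $t=r^{1/2}$, $s\asymp r^{1-\eps}$, and $E'=\{\dist(w,X)\le a'\}$. Let $H$ be the event called $H_i$ there. Applying Lemma \ref{product} successively to the nested annuli, from the outside in, gives
\begin{align*}
\PP[E'\cap H]&\le Cr^{-\eps'}(rs/\rho)^A,\\
\PP[E'\cap H^c,\ \dist(z,X)\le a]&\le Cr^{-\eps'}(rs/\rho)^A(s/t)^\gamma,
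\end{align*}
where $\gamma=A_z(3)-A$.

On $H$, $\dist(z,X)\le a$ if and only if the two inner arcs intersect in $\ol B(z,a)$. By \cite[Theorem 1.2]{Z1}, for a $2$-SLE in $U$ this event has probability $(a/s)^A(g+O((a/s)^\delta))$. Here $g\in(0,C]$ does not depend on $a$, and the constants depend only on $\kappa$. Choose $\eps$ small as in Step 2, and then $\eps'$ much smaller than $\eps\delta$. We obtain
\[
|\EE[(J_r(z)-J_a(z))J_{a'}(w)]|\le Cr^c\rho^{-A}.
\]

Integrating gives $\EE[(Y_r-Y_a)^2]\le Cr^c$ for $a\in[r/2,r]$. So $Y_r$ converges in $L^2$ at a power rate, and hence almost surely along each sequence $r=e^{-j/q}$, $q\in\mathbb N$. Since $r^AY_r$ is monotone in $r$, it converges almost surely as $r\to0^+$. By the theorem of \cite{Z1} just quoted, the limit has positive mean when $V$ has positive area.
\end{proof}

\begin{Remark}\label{sharp}
The error in Theorem \ref{main1} cannot in general be replaced by $o(r)$. Let $\eta$ be SLE$_{8/3}$ in $\D$ from $i$ to $-i$, and let $z=1$. The map $w\mapsto i\frac{1+w}{1-w}$ sends the endpoints to $\mp1$, and sends $\D\setminus\ol B(1,r)$ to $\HH\cap B(-i,2/r)$. This circular segment has corners at $\pm\ell$, where $\ell=\sqrt{4/r^2-1}$, with angle $\theta=\arccos(r/2)$. Put $q=\pi/\theta$ and $v=\log\frac{\ell+1}{\ell-1}$. Mapping to a strip and using the restriction formula of \cite{LSW}, we find
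\[
\PP[\dist(1,\eta)<r]=1-\Big(\frac{q\sinh v}{\sinh qv}\Big)^{5/4}=\frac58r^2\Big(1+\frac8{3\pi}r+O(r^2)\Big).
\]
\end{Remark}

\end{document}
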